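\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}
\parindent0pt

\title[The periodicity conjecture in period four]{On the periodicity conjecture for symmetric algebras of period four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
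The periodicity conjecture predicts that an algebra with periodic simple modules is periodic as a bimodule.
Enomoto recently disproved it by a weakly symmetric algebra whose simple modules have period four. We study the
conjecture for symmetric algebras of twisted period four, with no assumption on the representation type, the
Gabriel quiver or the existence of a positive grading. We prove that such an algebra is periodic if its twisting
automorphism is diagonalizable and the characteristic is positive and large compared with the dimension. In
characteristic zero we prove that, up to an inner automorphism, such a twist involves no transcendental parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Unless stated otherwise, an algebra is basic, indecomposable, non-simple and finite-dimensional over an
algebraically closed field $K$. We write $J$ for the radical of an algebra $\La$ and $\La^e$ for its enveloping
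algebra. For an automorphism $\sigma$ of $\La$, the bimodule $\La_\sigma$ is $\La$ with the right action
twisted by $\sigma$. \smallskip

An algebra $\La$ is {\it periodic} if $\Omega^n_{\La^e}(\La)\cong\La$ for some $n\geqslant 1$. It is
{\it twisted $n$-periodic} if $\Omega^n_{\La^e}(\La)\cong\La_\sigma$ for some automorphism $\sigma$, called a
{\it twist}. By a theorem of Green, Snashall and Solberg \cite{GSS} (see also \cite{CDIM}), the second condition
holds precisely when $\Omega_\La^n$ permutes the simple modules. The twist is unique up to an inner automorphism,
and $\La$ is periodic exactly when some power of it is inner. The {\it periodicity conjecture} of Erdmann and
Skowro\'nski \cite{ES2} asserts that this is always so. It is automatic over $\overline{\bF}_p$, and it holds for
algebras of finite representation type \cite{Du} and for blocks of group algebras \cite{ES2}. \smallskip

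Symmetric algebras of period four are a central case. They include the blocks with generalized quaternion
defect groups and, with few exceptions, the weighted surface algebras \cite{ES3}. For tame algebras the conjecture
has been approached through classification. Erdmann and Skowro\'nski \cite{ES4} determined the algebras of
generalized quaternion type with $2$-regular Gabriel quiver and at least three vertices, and found them all to be
periodic. Erdmann, Hajduk and Skowyrski \cite{EHS1,EHS2} have extended the analysis of the Gabriel quiver beyond
that case. These arguments work by excluding wild subcategories, so they say nothing about wild algebras. \smallskip

In general the conjecture is false, already in period four. Enomoto \cite{En} constructed a family of algebras
$\La(q)$ of dimension $36$ whose simple modules have period four, and which are not periodic when $q$ has
infinite multiplicative order. They exist in every characteristic, they are weakly symmetric (see \cite{BHS}),
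and $\La(1)$ is a weighted surface algebra. It is therefore natural to ask whether a free scalar parameter of this
kind can occur in the twist of a {\it symmetric} algebra. \medskip

To state our answer, note that an automorphism of $\La$ acts on a space spanned by the closed walks in the
Gabriel quiver, on which inner automorphisms act trivially. We call its eigenvalues there its {\it multipliers}
(see Section \ref{sec:2}). The main result of this paper is the following.

\begin{mainthm}
Let $\La$ be a symmetric algebra of dimension $d$ such that $\Omega^4_{\La^e}(\La)\cong\La_\sigma$ for a
diagonalizable automorphism $\sigma$.
\begin{enumerate}
\item[(a)] There is a number $p_0(d)$, depending only on $d$, such that $\La$ is periodic whenever
$\operatorname{char}K>p_0(d)$.
\item[(b)] If $\operatorname{char}K=0$, then all multipliers of $\sigma$ are algebraic numbers.
\end{enumerate}
\end{mainthm}

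This falls short of the full conjecture for symmetric algebras of period four in three ways. We do not treat
twists with a non-trivial unipotent part. We do not treat small characteristic, and $p_0(d)$ is not explicit.
Finally, in characteristic zero we do not show that the multipliers are roots of unity. \medskip

Let us outline the proof. A transcendental multiplier yields a class $b\in\HH^2(\La)$ which is killed by the
Batalin--Vilkovisky operator $\Delta$, but has non-zero bracket with the periodicity class $u$. We show that no
such class exists (Theorem \ref{thm:kernel}). First we prove that $\Delta(xu^k)u^{-k}$ depends linearly on $k$, for
a suitable choice of $u$ and of the symmetrizing form. This bounds from above the $p$-torsion in the even periodic
cyclic homology of a $p$-adic model of $\La$. The cyclotomic Frobenius bounds the same torsion from below. The two
bounds meet, and this forces the linear pencil to have a constant kernel. \smallskip

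Obtaining a degeneration statement from Frobenius and a dimension count is the method of Deligne and Illusie
\cite{DI}. It was carried over to smooth and proper dg algebras by Kaledin \cite{Kal}, and we use the topological
form given to it by Mathew \cite{Ma}. Those theorems do not apply here, since $\La$ is not smooth and its
stable category is not proper. The study of the parameter $k$ modulo $p$ is modelled on Katz's treatment of the
exponents of a connection \cite{Katz}. Pink and Roessler \cite{PR} used reduction modulo $p$ for the related
problem of showing that certain line bundles are torsion. \medskip

Section \ref{sec:2} fixes notation. Section \ref{sec:3} adapts known results on Hochschild cohomology to twisted
coefficients. In Section \ref{sec:4} we study the dependence on $k$ in characteristic zero. Section \ref{sec:5}
contains the lower bound for torsion, and the Main Theorem is proved in Section \ref{sec:6}. For background we
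refer to \cite{SY} for Frobenius algebras, to \cite{Lo} for cyclic homology, and to \cite{NS} for topological
Hochschild homology.

\section{Basic notions}\label{sec:2}

Let $\La$ be an algebra with $N$ simple modules. Put $S=\La/J=Ke_1\times\dots\times Ke_N$ and $E=J/J^2$, and let
$DE$ be the dual $S$-bimodule. The automorphism group of $\La$ acts on
$$W=\bigoplus_{n=1}^N\ \bigoplus_{i=1}^N\ e_i\,(E\oplus DE)^{\otimes_S n}\,e_i ,$$
and inner automorphisms act trivially. The {\it multipliers} of an automorphism are its eigenvalues on $W$.

\begin{lemma}\label{lem:mult}
If $\sigma$ is diagonalizable and its multipliers are roots of unity, then some power of $\sigma$ is inner.
\end{lemma}

\begin{proof}
After passing to a power, $\sigma$ acts trivially on $S$ and on $W$. The fixed subalgebra maps onto $S$, so we can
choose primitive idempotents fixed by $\sigma$ and arrows which are eigenvectors. Their eigenvalues form a
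$K^*$-valued $1$-cochain on the quiver, whose product along every simple cycle of the underlying graph is $1$.
Hence it is a coboundary, and $\sigma$ is conjugation by an element $\sum c_ie_i$.
\end{proof}

A {\it mixed complex} is a cochain complex $(V,d)$ with an operator $\Delta$ of degree $-1$ such that
$\Delta^2=d\Delta+\Delta d=0$. By homotopy transfer (see \cite{DSV}), every complex homotopy equivalent to $V$
carries a {\it total differential} $D=d+D_1+D_2+\cdots$, with $D_j$ of degree $1-2j$. We call it a {\it model}
of $V$. \smallskip

Suppose that we work over a field and that all $H^i=H^i(V,d)$ are finite-dimensional. The filtration by degree
gives a spectral sequence starting from $H^*$, whose $j$-th differential has degree $1-2j$. If this differential
has rank $r$ in degree $i$, we say that $V$ has $r$ {\it bars} of {\it order} $j$, with {\it source} $i$ and
{\it target} $i+1-2j$. Thus the bars of order one count the rank of $\Delta$ on $H^*$. A bar is {\it even} if
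its source is even. The number of {\it free classes} in degree $i$ is $\dim H^i$ minus the number of bars with
an end at $i$. \smallskip

For a finite interval $I$ of integers, the model $H^*$ induces a differential on the {\it window}
$H^I=\bigoplus_{i\in I}H^i$. Its rank on the even part of $H^I$ is the number of even bars contained in $I$, and
similarly for the odd part. So the dimension $w(I)$ of the homology of the window counts the free classes in $I$
and the bars with exactly one end in $I$. In particular, the numbers $w(I)$ determine the bars. \smallskip

For a model $G^*$ which lies in non-negative degrees and is finite-dimensional in each, let $\nu(n)$ be the
rank of $D$ on the sum of the spaces $G^i$ with $i\leqslant n$ even. A model is the direct sum of $H^*$ and a
contractible complex, up to an isomorphism which respects parity and the filtration by degree. Hence
\begin{equation}\label{eq:nu}
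\nu(n)=\sum_{i\leqslant n,\ i\ \mathrm{even}}\rk (d|_{G^i})\ +\ \#\{\text{even bars with source}\leqslant n\}.
\end{equation}

\section{Hochschild cohomology with twisted coefficients}\label{sec:3}

In this section and the next, $K$ is uncountable and of characteristic zero. We fix the following data:
\begin{itemize}
\item a symmetric algebra $\La$ with an action of a torus $T$, possibly trivial, and a $T$-invariant symmetrizing
form $t:\La\to K$;
\item an element $\sigma\in T$ which generates a dense subgroup;
\item a $T$-equivariant exact sequence of bimodules, with all $P_i$ projective,
\begin{equation}\label{eq:seq}
0\to\La_\sigma\to P_3\to P_2\to P_1\to P_0\to\La\to 0 .
\end{equation}
\end{itemize}
The general case is reduced to this one in Section \ref{sec:6}. \smallskip

For $z\in T$, let $C^*(z)$ be the complex of $T$-invariant normalized Hochschild cochains of $\La$ with values in
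$\La_z$, and let $\HH^*(z)$ be its cohomology. The form $t$ identifies $C^*(z)$ with the dual of the complex of
$T$-invariant twisted Hochschild chains. So the transpose $\Delta$ of Connes' operator $B$ makes $C^*(z)$ a mixed
complex. Let $u\in\HH^4(\sigma)$ be the class of \eqref{eq:seq}, and put
$$H^i(z)=\varinjlim_k\HH^{i+4k}(z\sigma^k),\qquad h^i(z)=\dim H^i(z)\qquad(i\in\bZ),$$
where the maps are multiplication by $u$. This is the $T$-invariant part of Tate cohomology, and
$H^{i+4}(z)\cong H^i(z\sigma^{-1})$. The map $\HH^i(z)\to H^i(z)$ is bijective for $i\geqslant1$ and surjective
for $i=0$. \smallskip

For a subgroup $\Gamma$ of $T$, the sum $\bigoplus_{z\in\Gamma}C^*(z)$ consists of the $T$-invariant cochains of the
skew group algebra $\La\rtimes\Gamma$ relative to $K\Gamma$. It is the normalized complex of a cyclic operad with
multiplication. We need two known consequences. \smallskip

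(A) Its cohomology is a Batalin--Vilkovisky (BV) algebra, in any characteristic \cite{Me}. For $x$ of even degree,
we fix the sign of the Gerstenhaber bracket by $[x,y]=\Delta(xy)-\Delta(x)y-x\Delta(y)$. \smallskip

(B) A chain model of the framed little discs operad acts on it, with the circle acting through $\Delta$
\cite{Kau,Ward}. In characteristic zero this operad is formal \cite{GS,Se}. By rectification \cite{Hi}, the
complex can therefore be replaced by a strict dg BV algebra $V=\bigoplus_zV_z$, where $V_z$ is quasi-isomorphic to
$C^*(z)$ as a mixed complex. The replacement is functorial and commutes with derived extension of scalars. In
particular, it applies over the coordinate ring $K[T]$, with $z$ the universal point. \medskip

Represent $u$ by a cocycle in $V_\sigma$ and invert it. The operator $\Delta$ extends to $V[u^{-1}]$. For $k\in\bZ$
the BV identity gives $\Delta(xu^k)=\Delta_k(x)u^k$, where
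\begin{equation}\label{eq:Ds}
\Delta_s(x)=\Delta x+s\,\delta x+(s\beta+s^2\chi)x,
\end{equation}
$$\delta x=[u,x]u^{-1},\qquad \chi=\tfrac12[u,u]u^{-2},\qquad\beta=\Delta(u)u^{-1}-\chi .$$
The identities $\Delta_s^2=d\Delta_s+\Delta_sd=0$ are polynomial in $s$, so they hold for all $s\in K$. Let
$M(z,s)$ be the component of $V[u^{-1}]$ indexed by $z$, with the operators $d$ and $\Delta_s$. Its cohomology is
$H^*(z)$, and multiplication by $u^k$ gives an isomorphism
\begin{equation}\label{eq:shift}
M(z\sigma^{-k},s+k)\cong M(z,s),\quad\text{raising degrees by }4k.
\end{equation}
We write $r_i(z)$ for the rank of $\Delta_s$ on $H^i(z)$ when $s$ is an indeterminate. Then
$r_{i+4}(z)=r_i(z\sigma^{-1})$. \smallskip

The socle of $\La$ is central and $T$-invariant. Let $\Sigma$ be its image in $H^0(1)$. The algebra $H^0(1)$ is
local, $\Sigma$ is killed by its radical, and $\Sigma^2=0$.

\begin{lemma}\label{lem:good}
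The mixed complex $C^*(z)$ has exactly $N$ free classes, all in degree $0$. The bars of $M(z,0)$ with an end in
positive degree are exactly the bars of $C^*(z)$. For $z=1$, the space $\Sigma$ embeds in the homology of every
window $[0,L]$ of $M(1,0)$, and $h^0(1)-\dim\Sigma$ is the number of bars with target $0$.
\end{lemma}

\begin{proof}
The action of $T$ defines a Galois covering of $\La$, whose group is the character group of $T$. The complex of
$T$-invariant twisted chains is obtained from the Hochschild complex of this covering by tensoring over $K[T]$
with the finite Koszul resolution of a point. By Goodwillie's theorem \cite{Go}, periodic cyclic (co)homology in
characteristic zero is unchanged on dividing by a nilpotent ideal. So the homology of $(C^*(z),d+\Delta)$ is
that of $\La/J$. It is the $N$-dimensional space $U\subseteq\HH^0(z)$ corresponding to the functionals which
vanish on $J$. For $z=1$ we have $U=\soc\La$.

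An element of the kernel of $\HH^0(z)\to H^0(z)$ factors through a projective bimodule. Its functional therefore
sends $x$ to the trace of a map of the form $y\mapsto x\,z^{\pm1}(y)\,a$ on $\La$, and so vanishes on $J$. Thus the
kernel lies in $U$. Dividing a window $[0,L]$ by a subspace of $U$ changes none of its bars, and the remaining
claims follow.
\end{proof}

Tate duality gives a functional $\int:H^{-1}(1)\to K$ such that $\int xy$ is a perfect pairing between $H^0(1)$
and $H^{-1}(1)$. We need duality for twisted coefficients as well.

\begin{lemma}\label{lem:dual}
{\rm(a)} We have $h^i(z)=h^{-1-i}(z^{-1})$ and $r_i(z)=r_{-i}(z^{-1})$.

{\rm(b)} If $x\in H^0(1)$, $k\in\bZ$ and $x\cdot\Delta_k(H^0(1))=0$, then $\Delta_{-k}(x)=0$.
\end{lemma}

\begin{proof}
After multiplication by a power of $u$, each claim concerns finitely many cohomology groups in positive degrees,
and finitely many products and operators between them. Choose a finitely generated subring of $K$ over which
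these are defined. Localize it so that the cohomology groups commute with base change and the relevant non-zero
minors are units. A counterexample then gives one over a finite field of large characteristic $p$. There the
ranks $r_i$ are attained at integers $s$, and $z$ and $\sigma$ generate a group $\Gamma$ of order prime to $p$.

Now $A=\La\rtimes\Gamma$ is a finite-dimensional symmetric algebra. Its Tate--Hochschild cohomology is
$\HH^*(A)[u^{-1}]$, and the part of weight zero for $T$ is $\bigoplus_{z\in\Gamma}H^*(z)$. By Wang's theorem
\cite[Theorem 6.17]{Wa}, the Tate--Hochschild cohomology of a symmetric algebra is a BV algebra, whose operator is
$\Delta$ in positive degrees and $-B$ in negative degrees. In negative degrees this cohomology is given by
Hochschild homology, and the perfect pairing $\int xy$ is the usual pairing of cochains with chains. So the
operator is self-adjoint up to sign. It agrees with ours, because a BV operator extends uniquely to a
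localization. Hence
$$\int\Delta_k(x)\,y=\pm\int x\,\Delta_{-k}(y)\qquad\text{for }x\in H^i(z),\ y\in H^{-i}(z^{-1}),\ k\in\bZ,$$
and both claims follow.
\end{proof}

\section{Preparatory results}\label{sec:4}

We keep the assumptions of Section \ref{sec:3}. A point of a variety is {\it very general} if it avoids a suitable
countable union of proper closed subsets. \smallskip

We will use the following fact several times. If $f\neq0$ is a regular function on $T\times\mathbb A^1$, then for
every $(z,s)$ we have
\begin{equation}\label{eq:sml}
f(z\sigma^{-k},s+k)\neq0\quad\text{for all but finitely many }k.
\end{equation}
Indeed, this is a non-zero linear recurrence sequence. No quotient of two distinct characteristic roots is a root
of unity, since $\sigma$ generates a dense subgroup of a torus. So the Skolem--Mahler--Lech theorem \cite{Le}
applies.

\begin{lemma}\label{lem:tail}
There is a $4$-periodic pattern of bars, with no free classes, such that every $M(z,s)$ has the following
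property: in all sufficiently large degrees it has no free classes, and the bars with an end there are those of
the pattern.
\end{lemma}

\begin{proof}
Apply (B) over $K[T]$. The cohomology modules are finitely generated and, up to translation by powers of $\sigma$,
there are only four of them. Let $I$ be a finite interval. On the open subset of $T$ where they are locally free
in the degrees of $I$ and in the next $\dim T$ degrees, the window commutes with specialization. Locally on this
set, its differential is a matrix of regular functions of $(z,s)$.

Hence the bars of $M(z,s)$ are the same for all very general $(z,s)$. This is the pattern. It is $4$-periodic by
\eqref{eq:shift}, so the lengths of its bars are bounded by some $\ell$.

Now fix any $(z,s)$. By \eqref{eq:shift} and \eqref{eq:sml}, there is $a_0$ such that in degrees $\geqslant a_0$ the
cohomology modules are free near $z$, and the bars of length at most $\ell$ are those of the pattern. By
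semicontinuity of rank, an interval in $[a_0,\infty)$ contains no more bars of $M(z,s)$ than of the pattern. So
$[a_0,\infty)$ contains no other bars.

Suppose that the pattern has free classes. Then infinitely many classes of $M(1,0)$ in degrees $\geqslant a_0$ lie on
no bar contained in $[a_0,\infty)$. By Lemma \ref{lem:good}, each of them lies on a bar with target in $[0,a_0)$.
There are only finitely many such bars, a contradiction. Hence the bars of the pattern account for all classes
of $M(z,s)$ in degrees $\geqslant a_0+\ell$.
\end{proof}

Let $g(L)$ be the number of bars of the pattern with target $\leqslant L$ and source $>L$. The next result is
the place where the period four is essential.

\begin{prop}\label{prop:gap}
Let $z\in T$, and let $s\in K$ be very general.
\begin{enumerate}
\item[(a)] Every even bar of $M(z,s)$ has order one.
\item[(b)] For large $L$, the complexes $M(z,s)$ and $M(z,0)$ have the same number of even bars in $[1,L]$.
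\item[(c)] The operator $\Delta_s$ is injective on $\Sigma$, and $\Delta_s(H^0(1))=\Delta_s(\Sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a\in\{0,1\}$, let $f_a(s)$ count the free classes of $M(z,s)$ in degrees $\geqslant a$, together with the bars
with source $\geqslant a$ and target $<a$. By Lemma \ref{lem:tail} this number is finite, and
$w([a,L])=f_a(s)+g(L)$ for large $L$. For fixed $z$, the differential of a window is polynomial in $s$. Therefore
$f_a(s)\leqslant f_a(0)$.

Say that a bar {\it passes over} $i$ if its target is $<i$ and its source is $>i$. Directly from the definition,
$$f_0(s)+f_1(s)=h^0(z)+2\,\#\{\text{free classes in degrees}\geqslant1\}+2\,\#\{\text{bars passing over }0\}.$$
For the parameter $0$ the last two terms vanish, by Lemma \ref{lem:good}. So they vanish for $s$ too, and
$f_a(s)=f_a(0)$. It follows that the differential of the window $[a,L]$ has the same rank at $s$ and at $0$. By
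semicontinuity, this holds for its even and odd parts separately. Taking $a=1$ gives (b). \smallskip

Apply this conclusion to all pairs $(z\sigma^{-k},s+k)$ with $k\in\bZ$. By \eqref{eq:shift}, the complex $M(z,s)$
has no free classes, and no bar passes over a multiple of $4$. So an even bar of order greater than one must go
from $4k+4$ to $4k+1$ for some $k$. Let $m$ be the number of bars from $4$ to $1$, and put $z'=\sigma z^{-1}$.
Counting the ends of bars in degree $1$ for $z$, and in degree $2$ for $z'$, we get
$$h^1(z)=r_1(z)+r_2(z)+m,\qquad h^2(z')=r_2(z')+r_3(z').$$
By Lemma \ref{lem:dual}(a), we have $h^1(z)=h^2(z')$, $r_1(z)=r_3(z')$ and $r_2(z)=r_2(z')$. Thus $m=0$. As $z$ is
arbitrary, this proves (a). \smallskip

Finally let $z=1$. In the window $[0,L]$, the boundaries form a vector bundle near the parameter $0$, since the rank
is constant there. At $0$ they meet $\Sigma$ trivially, so the same is true at $s$. Moreover
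$f_0(s)=f_0(0)=\dim\Sigma$. Hence $\Sigma$ is a complement in $H^0(1)$ to the boundaries which lie in degree $0$, and
these are killed by $\Delta_s$. There are no free classes, so $\dim\Sigma$ bars have source $0$. They have order
one by (a), and (c) follows.
\end{proof}

\begin{lemma}\label{lem:norm}
After multiplying $t$ and $u$ by suitable elements of $1+\soc\La$, we have $\Delta u=0$ and $[u,u]=0$. Consequently
$\Delta_s=\Delta+s\delta$ on every $H^i(z)$.
\end{lemma}

\begin{proof}
The operator $\Delta$ vanishes on $H^0(1)$, and hence so does the bracket of any two elements of $H^0(1)$. The map
$\delta$ is a derivation, so $x\,\delta x=0$ for $x\in\Sigma$.

We claim that the form $\omega(x,y)=\int x\,\delta y$ on $\Sigma$ is non-degenerate. Suppose that
$\omega(x,\Sigma)=0$. Since $H^0(1)x=Kx$, Tate duality gives $x\,\delta(\Sigma)=0$. Choose an integer $k$ such that
Proposition \ref{prop:gap}(c) holds for $s=\pm k$. This is possible because it is a condition on ranks, and so
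fails for only finitely many $s$. As $\Sigma^2=0$, we obtain
$$x\,\Delta_k(H^0(1))=x\,\Delta_k(\Sigma)=k\,x\,\delta(\Sigma)=0.$$
Lemma \ref{lem:dual}(b) gives $\Delta_{-k}x=0$. Hence $x=0$, which proves the claim.

Let $y\in\Sigma$. Replacing $u$ by $u(1+y)$ leaves $\delta$ unchanged on $H^0(1)$, and replaces $\chi$ by
$\chi+\delta y$. By the claim, we can arrange that $\chi\Sigma=0$. Next, replacing $t$ by $t((1+y)\,\cdot\,)$
replaces $\Delta$ by $(1+y)^{-1}\Delta(1+y)$. This leaves $\delta$ and $\chi$ unchanged, and replaces $\beta$ by
$\beta+\delta y$. So we can also arrange that $\beta\Sigma=0$.

Now apply Proposition \ref{prop:gap}(c) to the new $t$ and $u$. For almost all $s$, the element
$s\beta+s^2\chi=\Delta_s(1)$ lies in $\Delta_s(\Sigma)=\delta(\Sigma)$. So $\beta$ and $\chi$ lie in
$\delta(\Sigma)$ and annihilate $\Sigma$. By the claim, both are zero.
\end{proof}

From now on $t$ and $u$ are chosen in this way. Splicing twisted copies of \eqref{eq:seq} gives a projective
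resolution with $P_{i+4}=P_i\otimes_\La\La_\sigma$. The spaces
$$G^i(z)=\operatorname{Hom}_{\La^e}(P_i,\La_z)^T$$
form a model of $C^*(z)$, and the entries of its total differential are regular functions of $z$. Let $a_i(z)$ be the
rank of $d$ on $G^i(z)$, so that $a_{i+4}(z)=a_i(z\sigma^{-1})$. Let $\nu_z(n)$ be the number \eqref{eq:nu} for this
model, and put
$$e(z)=a_0(z)+a_2(z)+r_2(z)+r_4(z).$$

\begin{lemma}\label{lem:const}
The number $e(z)=e$ does not depend on $z$, and $\nu_z(4n)=ne+O(1)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\nu'_z(n)$ be the analogue of $\nu_z(n)$ for odd degrees. For large $n$, Lemmas \ref{lem:good} and
\ref{lem:tail} give
$$\sum_{i\leqslant n}\dim G^i(z)=2\nu_z(n)+2\nu'_z(n)-a_n(z)+g(n)+N.$$
Let $z_0$ be very general. By \eqref{eq:sml} we have $a_n(z)=a_n(z_0)$ for large $n$, so the sum $\nu+\nu'$ is the
same at $z$ and at $z_0$. Each summand is the rank of a matrix of regular functions, so it is maximal at $z_0$.
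Hence $\nu_z(n)=\nu_{z_0}(n)$ for large $n$.

On the other hand, \eqref{eq:nu} and Proposition \ref{prop:gap}(a),(b) give, for large $n$,
$$\nu_z(4n)=a_{4n}(z)+\sum_{k=0}^{n-1}e(z\sigma^{-k}).$$
With $e=e(z_0)$, it follows that $\sum_{k=0}^{n-1}\bigl(e(z\sigma^{-k})-e\bigr)=0$ for large $n$. Subtracting the
same identity for $z\sigma^{-1}$ and $n-1$, we get $e(z)=e$.
\end{proof}

\section{Torsion in periodic cyclic homology}\label{sec:5}

In this section $p$ is an odd prime, and $A=\bZ_p^N\oplus J$ is a $\bZ_p$-algebra. Here $J$ is an ideal with
$J^L=0$, and all $J^i/J^{i+1}$ are free of finite rank. Put $\bar A=A/pA$. We assume that there is an exact sequence
of $\bar A$-bimodules
\begin{equation}\label{eq:seqp}
0\to\bar A\to Q_{n-1}\to\dots\to Q_0\to\bar A\to0,
\end{equation}
where the $Q_i$ are finitely generated projective, $n$ is even, and $(n+1)L\leqslant p$. The algebra $A$ itself need
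not be periodic. \smallskip

Let a finite group $\Theta$ of order prime to $p$ act on $A$. Let $G^*$ be a model for the dual of the
$\Theta$-invariant Hochschild mixed complex of $A$, in non-negative degrees and free of finite rank in each. We write
$\nu_0$ and $\nu_p$ for the functions \eqref{eq:nu} of $G^*\otimes\bQ_p$ and $G^*\otimes\bF_p$. Finally, let
$b_p(i)$ be the number of even bars of order one of $G^*\otimes\bF_p$ with source $\leqslant i$.

\begin{prop}\label{prop:frob}
{\rm(a)} In positive degrees, the bars of $G^*\otimes\bF_p$ are periodic with period $pn$.

{\rm(b)} As $k\to\infty$, we have $\nu_0(pnk-2)-\nu_p(pnk-2)\geqslant b_p(nk-2)-O(1)$.
\end{prop}

We first recall the facts needed in the proof. Let $\bT$ be the circle group. By B\"okstedt's theorem,
$\pi_*\THH(\bF_p)=\bF_p[\vartheta]$ with $\vartheta$ of degree $2$. The Frobenius
$\THH(\bF_p)\to\THH(\bF_p)^{tC_p}$ identifies its target with $\THH(\bF_p)[\vartheta^{-1}]$
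\cite[Section IV.4]{NS}. For a complex $M$ of $\bar A$-bimodules, put
$$X(M)=\THH(\bar A;M),\qquad Y(M)=\THH(\bar A;M^{\otimes p})^{tC_p},\qquad Z(M)=\HH(\bar A;M^{\otimes p})^{tC_p}.$$
Here tensor powers are derived and taken over $\bar A$, and $\HH$ is relative to $\bF_p$. We have
$X(M)/\vartheta\simeq\HH(\bar A;M)$. The functors $Y$ and $Z$ are exact, because the cross terms in the $p$-th power
of an extension are induced from the trivial group. The Tate diagonal gives a natural map
$\varphi:X(M)\to Y(M)$, linear over the Frobenius of $\THH(\bF_p)$ \cite{NS,KMN}. \smallskip

(F1) {\it If $M$ is a perfect bimodule, then $\varphi$ induces an equivalence $X(M)[\vartheta^{-1}]\simeq Y(M)$.}
By exactness it suffices to take $M=\bar A\otimes\bar A$. The map of pairs $(\bF_p,\bar A)\to(\bar A,M)$ given by
$a\mapsto a\otimes1$ induces equivalences on $\THH$ with coefficients in $M$ and in $M^{\otimes p}$, as one sees modulo
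$\vartheta$. By exactness again, we are reduced to the pair $(\bF_p,\bF_p)$, which was recalled above. \smallskip

(F2) {\it The map $Y(M)\to Z(M)$ is injective on homotopy groups.} Indeed, $\bF_p$ is equivariantly the cofibre of
a lift of $\vartheta$ to $\THH(\bF_p)^{h\bT}$, and the canonical image of this lift in $\THH(\bF_p)^{tC_p}$ is zero
\cite{NS,AMN}. \smallskip

(F3) For $M=\bar A$, the map $\varphi$ is the $\bT$-equivariant cyclotomic Frobenius, and
$Y(\bar A)^{h\bT}\simeq\TP(\bar A)$ \cite[Lemma II.4.2]{NS}. \smallskip

(F4) By the theorem of Petrov and Vologodsky \cite{PV}, there is a natural isomorphism
$\TP_*(\bar A)\cong\HP_*(A/\bZ_p)$, compatible with the maps of both sides to $\HP_*(\bar A/\bF_p)$. In our situation
both sides are already $p$-complete.

\begin{proof}[Proof of Proposition \ref{prop:frob}]
Let $v:\bar A\to\bar A[n]$ be the class of \eqref{eq:seqp}. The fibre $F_k$ of $v^k$ is a complex of projective
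bimodules in homological degrees $0,\dots,nk-1$. Hence $v^k:\HH_i(\bar A)\to\HH_{i-nk}(\bar A)$ is injective for
$i\geqslant nk$, and bijective for $i>nk$. \medskip

{\bf (1)} The $p$-th tensor power of $v^k$ gives a $C_p$-equivariant map
$$U_k:\HH(\bar A)\to\HH(\bar A)[pnk],$$
where $C_p$ acts through $\bT$. Its underlying map is $v^{pk}$. So $U_1$ identifies, equivariantly, the truncations
of $\HH(\bar A)$ to the intervals $I+pn$ and $I$, for every finite interval $I\subset[1,\infty)$. The number $w(I)$
is the dimension of $\pi_0$ of the $C_p$-Tate construction of such a truncation.

We may take $v$ to be $\Theta$-invariant in our application, and we include this among the assumptions. Then $U_1$
commutes with $\Theta$, so $w(I+pn)=w(I)$ on the invariant part. This proves (a). \medskip

{\bf (2)} We show that $\pi_*X(\bar A)$ has no $\vartheta$-torsion. Filter $A$ by the powers of $J$, and let $X_w$
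be the quotient of $X(\bar A)$ by filtration $w=(n+1)L$. Then $X_w/\vartheta$ is the corresponding quotient of
the normalized Hochschild complex relative to $\bF_p^N$. A chain of degree $i$ has filtration at least $i$ and
less than $(i+1)L$. So $X_w/\vartheta$ lies in degrees $<w$, and $\HH_i(\bar A)$ embeds in $\pi_i(X_w/\vartheta)$
for $i<n$.

We now argue as in \cite{Ma}. Let $X'_w$ be the analogous quotient of $\THH(A)$. Then
$X_w=X'_w\otimes_{\THH(\bZ)}\THH(\bF_p)$, and we have maps
$$X'_w/p\to X_w\to X_w/\vartheta=X'_w\otimes_{\THH(\bZ)}\bF_p .$$
By B\"okstedt's computation of $\THH(\bZ)$, the fibre of $\THH(\bZ)/p\to\bF_p$ has no homotopy below degree $2p-1$.
So the composite is surjective on homotopy in degrees $<2p$. Since $w\leqslant p$, it is surjective in all
degrees. Thus the $\vartheta$-Bockstein spectral sequence of $X_w$ degenerates.

Suppose that the $\vartheta$-Bockstein spectral sequence of $X(\bar A)$ does not degenerate. Take its first non-zero
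differential, and let $y\neq0$ be a class of least degree in the image. The differential commutes with $v$, so
$vy=0$ and $y$ has degree $<n$. Then $y$ remains non-zero in $X_w/\vartheta$, a contradiction. Hence
$\pi_*X(\bar A)$ is free over $\bF_p[\vartheta]$, with reduction $\HH_*(\bar A)$. \medskip

{\bf (3)} Put $q=pnk-2$. We claim that the kernel of the composite
$$\pi_0Y(F_k)\to\pi_0Z(F_k)\to\pi_0Z(\bar A)\to\pi_0\bigl(\tau_{\leqslant q}\HH(\bar A)\bigr)^{tC_p}$$
has dimension bounded independently of $k$. The first map is injective by (F2). By exactness of $Z$, the spectrum
$Z(F_k)$ is the Tate construction of the fibre of $U_k$, whose underlying complex is $\HH(\bar A;F_{pk})$. The map
from this fibre to $\tau_{\leqslant q}\HH(\bar A)$ is bijective on homology, except in the top degree $q+1$. The
homology in that degree has dimension at most $\dim Q_{n-1}$. Each Tate cohomology group of an
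$\bF_p[C_p]$-module is a subquotient of the module, so the claim follows. \medskip

{\bf (4)} Put $r=b_p(nk-2)$. There are $\Theta$-invariant classes $x_1,\dots,x_r\in\HH_*(\bar A)$, of odd degrees
$\leqslant nk-3$, such that the $Bx_i$ are linearly independent. By (2) they lift to invariant classes
$\tilde x_i\in\pi_*X(\bar A)$, and the $B\tilde x_i$ are independent over $\bF_p[\vartheta^{\pm1}]$. The
$B\tilde x_i$ have degrees $<nk$, so they come from $\pi_*X(F_k)$.

Multiply each $\tilde x_i$ by the power of $\vartheta^{-1}$ which moves it to degree $-1$. This commutes with $B$. By
(F1) and (3), the classes $\varphi(B\tilde x_i)=B\varphi(\tilde x_i)$ span a subspace of dimension at least $r-O(1)$ in
$\pi_0(\tau_{\leqslant q}\HH(\bar A))^{tC_p}$.

For any spectrum $Y$ with $\bT$-action, the operator $B$ factors through the transfer $Y[1]\to Y^{h\bT}$. The
homotopy groups of $Y(\bar A)$ are killed by $p$. So (F3) and (F4) show that each $B\varphi(\tilde x_i)$ is the image
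of a $\Theta$-invariant element of $\HP_0(A/\bZ_p)$ which is killed by $p$. The map from $\HP_0(A/\bZ_p)$ to
$\pi_0(\tau_{\leqslant q}\HH(\bar A))^{tC_p}$ factors through $\pi_0(\tau_{\leqslant q}\HH(A/\bZ_p))^{t\bT}$. Hence
the invariant elements of this last group which are killed by $p$ form a space of dimension at least $r-O(1)$.
\medskip

{\bf (5)} Let $G_*$ be the dual of $G^*$. The invariant part of the group just considered is a submodule of the
cokernel of the total differential
$$\bigoplus_{i\leqslant q+1,\ i\ \mathrm{odd}}G_i\longrightarrow\bigoplus_{i\leqslant q,\ i\ \mathrm{even}}G_i .$$
The elements of this cokernel which are killed by $p$ form a space whose dimension is the rank of the map over
$\bQ_p$ minus its rank over $\bF_p$. This difference is $\nu_0(q)-\nu_p(q)$, and (b) follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:6}

We first combine the results of the last two sections.

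\begin{thm}\label{thm:kernel}
In the situation of Section \ref{sec:3}, choose $t$ and $u$ as in Lemma \ref{lem:norm}. If $b\in\HH^2(1)$ and
$\Delta b=0$, then $[u,b]=0$.
\end{thm}

\begin{proof}
Suppose that $\Delta b=0$ and $[u,b]\neq0$. For $i\in\{2,4\}$ consider the pencil
$$\Pi_i(z,s):\HH^i(z)\to\HH^{i+3}(z\sigma),\qquad x\mapsto(\Delta x)u+s[u,x].$$
Its rank for an indeterminate $s$ is $r_i(z)$. Let $L$ be the Loewy length of $\La$, and fix an integer
$c>\max(e,5L)$. \medskip

{\bf (1)} We choose a model over $\bZ_p$. Take a finitely generated subring $R$ of $K$ with the following
properties.
\begin{itemize}
\item The algebra $\La$, its radical filtration, the action of $T$, the form $t$, the sequence \eqref{eq:seq} and the
model $G^*(z)$ are defined over $R$. So are the relations $\Delta u=0$, $[u,u]=0$ and $\Delta b=0$.
\item The ring $R$ contains $1/c$ and a primitive $c$-th root of unity, and $\sigma$ is a $c$-th power in $T(R)$.
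\item We have $e(z)=e$ for every point $z$ of $T$ with values in a field over $R$, where $r_i(z)$ is defined by the
pencil $\Pi_i$. This can be achieved because $e(z)$ is a constructible function, which is constant on the generic
fibre by Lemma \ref{lem:const}.
\item The number $r_2(1)$, the rank of $\Pi_2(1,0)$ and the relation $[u,b]\neq0$ are preserved over every field
over $R$.
\item If $C^*(1)$ has an even bar of order greater than one, then one such bar persists over every field over $R$.
\end{itemize}
The last two conditions only require inverting finitely many minors.

By Cassels' theorem \cite{Ca}, the ring $R$ embeds in $\bZ_p$ for infinitely many primes $p$. Fix a large one, and let
$A$ be the resulting $\bZ_p$-algebra. Then $c$ divides $p-1$, and the image $\bar\sigma\in T(\bF_p)$ has order $m$
dividing $(p-1)/c$. In particular,
\begin{equation}\label{eq:small}
me<p\qquad\text{and}\qquad(4m+1)L\leqslant p .
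\end{equation}
So Section \ref{sec:5} applies with $n=4m$ and $v=u^m$. For $\Theta$ we take the Teichm\"uller lift of $T(\bF_p)$,
which fixes $v$. Only finitely many weights of $T$ occur in the complex $\operatorname{Hom}_{\La^e}(P_*,\La)$. As
$p$ is large, its $\Theta$-invariant part is the model $G^*(1)$. \medskip

{\bf (2)} We count ranks. In this step the pencils are taken over $\bF_p$. For $z\in\langle\bar\sigma\rangle$ put
$$d_i(z)=\sum_{s\in\bF_p}\bigl(r_i(z)-\rk\Pi_i(z,s)\bigr).$$
A non-zero minor of size $r_i(z)$ has degree at most $r_i(z)$ in $s$. At each point it vanishes to order at least
the drop in rank. Hence $d_i(z)\leqslant r_i(z)$. Put
$$\mathsf R=\sum_{z\in\langle\bar\sigma\rangle}\bigl(r_2(z)+r_4(z)\bigr),\qquad
\mathsf D=\sum_{z\in\langle\bar\sigma\rangle}\bigl(d_2(z)+d_4(z)\bigr),$$
so that $\mathsf D\leqslant\mathsf R\leqslant me$. Let $\varepsilon=1$ if $C^*(1)$ has, in characteristic zero, an even
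bar of order greater than one, and let $\varepsilon=0$ otherwise.

By the BV identity, the rank of $\Delta$ on $\HH^{i+4j}(1)$ over $\bF_p$ is that of $\Pi_i(\bar\sigma^{-j},j)$. Since
$m$ is prime to $p$, the pair $(\bar\sigma^{-j},j)$ runs once through $\langle\bar\sigma\rangle\times\bF_p$ as $j$ runs
through $pm$ consecutive integers. Therefore, as $k\to\infty$,
\begin{align*}
\nu_0(4pmk-2)&=k\,pme+O(1),\\
\nu_p(4pmk-2)&\geqslant k\,(pme-\mathsf D+\varepsilon)-O(1),\\
b_p(4mk-2)&=k\,(\mathsf R-\mathsf D/p)+O(1).
\end{align*}
The first line is Lemma \ref{lem:const}. The second follows from \eqref{eq:nu}, the equality $e(z)=e$, and
Proposition \ref{prop:frob}(a). Now Proposition \ref{prop:frob}(b) gives
$\mathsf D-\varepsilon\geqslant\mathsf R-\mathsf D/p$. By \eqref{eq:small}, this means that
$$(\mathsf R-\mathsf D)+\varepsilon\leqslant\mathsf D/p<1 .$$
Both terms on the left are non-negative integers. Hence $\varepsilon=0$ and $\mathsf D=\mathsf R$. In particular,
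$d_2(1)=r_2(1)$. \medskip

{\bf (3)} Put $r=r_2(1)$. Since $\varepsilon=0$, all even bars of $C^*(1)$ have order one. By Proposition
\ref{prop:gap}(a),(b), the ranks of $\Delta$ on the even degrees of a long interval $[1,L']$ then have the same sum as
the numbers $r_i(1)$. Each of these ranks is at most the corresponding $r_i(1)$, so we have equality in every
degree. Thus $\Pi_2(1,0)$ has rank $r$ over $K$, and hence over $\bF_p$.

We return to $\bF_p$. We have $r>0$, since $[u,b]\neq0$. As $d_2(1)=r$, all minors of size $r$ of $\Pi_2(1,s)$ are
scalar multiples of one monic polynomial $f(s)$ of degree $r$. Comparing leading coefficients, we obtain
$$\textstyle\bigwedge^r\Pi_2(1,s)=f(s)\,\bigwedge^r[u,-].$$
So $\Pi_2(1,0)$ and $[u,-]$ are maps of rank $r$ with proportional $r$-th exterior powers. They therefore have the
same kernel. But $b$ lies in the first kernel and not in the second, a contradiction.
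\end{proof}

\begin{proof}[Proof of the Main Theorem]
In steps (1)--(3) we prove (b). So we assume that $K$ has characteristic zero and, after extending it, that it is
uncountable. \medskip

{\bf (1)} We reduce to the situation of Section \ref{sec:3}. The Zariski closure of $\langle\sigma\rangle$ is a
diagonalizable group $T\times\langle\sigma_1\rangle$. Here $\sigma=\sigma_0\sigma_1$, the element $\sigma_1$ has finite
order, and $\sigma_0$ generates a dense subgroup of the torus $T$. The minimal bimodule resolution of $\La$ can be
chosen equivariant for this group. Let $u\in\HH^4(\La,\La_\sigma)$ be the class of an isomorphism
$\Omega^4_{\La^e}(\La)\to\La_\sigma$.

Gerstenhaber's homotopy for commutativity of the cup product, applied with twisted coefficients, gives
$u\cup u=u\cup\sigma^{-1}(u)$. Multiplication by $u$ is injective in positive degrees, so $\sigma$ fixes $u$. Hence the
invariant component of the isomorphism represents $u$ too. It is a stable isomorphism between indecomposable
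non-projective bimodules, so it is an isomorphism. This gives an equivariant sequence \eqref{eq:seq}.

The degenerate trace forms on $\La$ make up a $\sigma$-stable hyperplane in the space of all trace forms. So some
symmetrizing form $t$ is an eigenvector of $\sigma$, say with eigenvalue $\gamma$. This form identifies
$\HH^4(\La,\La_\sigma)$ with the dual of $\sigma$-twisted Hochschild homology. On that homology $\sigma$ acts trivially,
the twisted Connes operator being a homotopy. Therefore $\sigma$ acts on $\HH^4(\La,\La_\sigma)$ by $\gamma^{\pm1}$.
Since it fixes $u\neq0$, we get $\gamma=1$.

It follows that $\La'=\La\rtimes\langle\sigma_1\rangle$ is symmetric, with a $T$-invariant form and no simple block.
As $\sigma_1$ is inner on $\La'$, inducing \eqref{eq:seq} gives a $T$-equivariant sequence of the same shape for $\La'$,
with twist $\sigma_0$. The torus $T$ acts trivially on $\La'$ modulo its radical, so we may pass to basic algebras by
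$T$-invariant idempotents. Thus the basic algebra $\La''$ of each block of $\La'$ satisfies the assumptions of
Section \ref{sec:3}. \medskip

{\bf (2)} Let $\partial$ be a derivation of the field $K$. Let $F$ be the derivation of $\La'$ which acts on the
$\lambda$-eigenspace of $\sigma_0$ by the scalar $\partial\lambda/\lambda$. We claim that $F$ is inner on each $\La''$.

Choose $t$ and a $T$-invariant cocycle $u$ for $\La''$ as in Lemma \ref{lem:norm}. Choose a basis of $\La''$ which
consists of weight vectors and contains $1$. For a multilinear map $f$, let $\partial f$ be obtained by applying
$\partial$ to its coefficients in this basis. Applying $\partial$ to the multiplication gives a $T$-invariant
$2$-cocycle $b$. Differentiating the identity $t(xy)=t(yx)$, we get
$$t\bigl(b(x,y)-b(y,x)\bigr)=-(\partial t)(xy-yx).$$
This says that $\Delta b$ is an inner derivation. So $[u,b]=0$ in cohomology, by Theorem \ref{thm:kernel}.

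Next we differentiate the cocycle identity
$$x_1u(x_2,\dots,x_5)+\sum_{i=1}^4(-1)^iu(\dots,x_ix_{i+1},\dots)-u(x_1,\dots,x_4)\,\sigma_0(x_5)=0 .$$
The derivative of $u$ contributes the coboundary of $\partial u$. The derivative of the multiplication contributes
$\pm[u,b]$. Since $\partial\sigma_0=\sigma_0F$, the derivative of $\sigma_0$ contributes $-u\cup F$. Hence $u\cup F=0$ in
cohomology, and $F$ is inner on $\La''$, as claimed. \medskip

{\bf (3)} By Morita invariance of $\HH^1$, the derivation $F$ is inner on $\La'$. Projecting to the identity component
of the skew group algebra, we see that it is inner on $\La$. So it acts as zero on $W$. On the other hand,
$\partial$ kills roots of unity, so $F$ acts on the $\mu$-eigenspace of $\sigma$ in $W$ by $\partial\mu/\mu$. Thus every
multiplier $\mu$ is killed by all derivations of $K$, and so it is algebraic. This proves (b). \medskip

{\bf (4)} Fix $d$. For an algebraically closed field $K$, let $\mathcal M_d(K)\subseteq K$ be the set of all
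multipliers of all pairs $(\La,\sigma)$ as in the Main Theorem with $\dim\La=d$. The first four terms of a minimal
bimodule resolution have dimensions bounded in terms of $d$. So $\mathcal M_d(K)$ is defined by a first-order
formula in the language of rings, which is independent of $K$ and has no parameters. In particular, it is finite or
cofinite in $K$.

By (b), the set $\mathcal M_d(\mathbb C)$ contains no transcendental number. Hence it is finite, and it is contained in
the set of roots of a non-zero polynomial $h\in\bZ[x]$. By the Lefschetz principle, there is $p_0(d)$ such that for
every algebraically closed field $K$ of characteristic $p>p_0(d)$, the polynomial $h$ is non-zero over $K$ and vanishes
on $\mathcal M_d(K)$.

Over such a field, all multipliers of $\sigma$ lie in $\overline{\bF}_p^{\,*}$, so they are roots of unity. By Lemma
\ref{lem:mult}, some power $\sigma^m$ is inner. Then $\Omega^{4m}_{\La^e}(\La)\cong\La_{\sigma^m}\cong\La$, which
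proves (a).
\end{proof}

\end{document}
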